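\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{On the Optimal Normal Approximation of the Maximum Likelihood Estimator in Affine Preferential Attachment with Arbitrary Initial Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Berry--Esseen bound with an absolute constant for the maximum likelihood estimator (MLE) of the affine parameter in preferential attachment. It holds for every sequence of initial degrees and on the whole parameter range, and it tends to zero exactly when the standardized MLE is asymptotically normal. For i.i.d.\ initial degrees it gives the optimal rate $n^{-1/2}$ without any moment condition. We also determine the deterministic sequences that admit a consistent estimator, and the distributions for which the MLE scaled by $\sqrt n$ has a normal limit.
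\end{abstract}

\section{Introduction and Notation}

Preferential attachment \cite{BA} explains power laws in networks by letting new vertices favour old vertices of high degree. In the affine model a vertex of degree $k$ attracts an edge with probability proportional to $k+\delta$. The vertex born at time $t$ brings $m_t$ edges, and these \emph{initial degrees} may vary \cite{DEHH}. We study the estimation of $\delta$ from the graph at time $n$ and the numbers $m_1,\dots,m_n$.

Gao and van der Vaart \cite[Theorem 2]{GV} proved that the MLE satisfies $\sqrt n(\hat\delta_n-\delta)\rightsquigarrow N(0,1/\nu_0)$ for an explicit $\nu_0$. They assume that the $m_t$ are i.i.d.\ with finite second moment, and they maximize over a known compact subinterval of $(-1,\infty)$. Asymptotic normality has since been proved for a directed model \cite{WWDR}, for trees with parametric attachment functions \cite{GV2}, and in changepoint problems \cite{CWZ}. To our knowledge the moment condition has not been weakened, and no rate for the normal approximation of the MLE is known. Heavy tails do change the model: in a closely related one, the empirical degree distribution fails to concentrate when the initial degrees follow a power law with exponent in $(1,2)$ \cite{MPS}.

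In this paper the initial degrees are arbitrary integers $m_t\ge m_*\ge1$, the parameter is any $\delta>-m_*$, and the likelihood is maximized over this entire range. Let $I_n(\delta)$ be the Fisher information given the initial degrees. Our main result, Theorem~\ref{main}, is that
\[
\sup_x\Bigl|\PP_\delta\bigl(\sqrt{I_n(\delta)}\,(\hat\delta_n-\delta)\le x\bigr)-\Phi(x)\Bigr|\le\frac{C}{(m_*+\delta)\sqrt{I_n(\delta)}}
\]
for an absolute constant $C$. The left side tends to zero if and only if the right side does, even when $\delta$ and the initial degrees change with $n$. There are three further consequences.
\begin{itemize}
\item For a fixed sequence $(m_t)$, either the MLE is asymptotically normal or no consistent estimator exists. An explicit series decides which (Theorem~\ref{det}).
\item For i.i.d.\ initial degrees with any distribution, the MLE is $\sqrt n$-consistent and the error of the normal approximation is $O(n^{-1/2})$. This order is sharp (Theorem~\ref{iid}).
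\item The sequence $\sqrt n(\hat\delta_n-\delta)$ has a normal limit if and only if the truncated mean of $m_1$ is slowly varying. This is the exact range of the theorem of \cite{GV}. Regularly varying tails of index in $(-1,0)$ give mixed normal limits (Theorem~\ref{limit}).
\end{itemize}

The score is a martingale, but general martingale bounds lose a logarithm, and lose a power when the conditional variances are random \cite{Bolt,Mourrat}; see \cite{WMSF} for the rate $n^{-1/2}$ under additional conditions. We use the Lindeberg and smoothing method as in Bolthausen \cite{Bolt}, with an Edgeworth term built from the conditional moments of the future. These moments are controlled by a commutation relation for the degree chain. To dispense with compactness we use Hellinger affinities, in the manner of \cite{IH}. Some beta laws that appear are those of the P\'olya urn representation of the graph \cite{BBCS,BO,GHHR}. We do not treat the problem, also raised in \cite{GV}, of unobserved initial degrees.

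Section~\ref{s2} sets up the likelihood and the basic estimates. Sections~\ref{s3}--\ref{s5} treat consistency, normal approximation and efficiency. Sections~\ref{s6} and~\ref{s7} specialize to deterministic and random initial degrees. Throughout, $Z$ is a standard normal variable independent of everything else. In Sections~\ref{s2}--\ref{s4} the constants $c,C>0$ and those implied by $O(\cdot)$ are absolute, and may change from line to line.

\section{Construction of the MLE}\label{s2}

Fix integers $m_1,\dots,m_n\ge m_*\ge1$. Put $m_0=m_1$ and $M_t=m_1+\dots+m_t$. For $\delta>-m_*$ the \emph{weight} of a vertex is its degree plus $\delta$, and we write
\[
\eps=m_*+\delta>0 .
\]
The model is that of \cite{GV}. At time $1$ the vertices $v_0,v_1$ are joined by $m_1$ edges. At time $t\ge2$ the vertex $v_t$ sends $m_t$ edges, one at a time. Each goes to one of $v_0,\dots,v_{t-1}$, chosen with probability proportional to its current weight.

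Number these random edges $s=1,\dots,N$, and assume $N\ge2$. If edge $s$ is the $i$th edge of $v_t$, put
\[
t_s=t,\qquad S_s=t\delta+2M_{t-1}+i-1,\qquad b_s=S_s/t_s .
\]
Thus $S_s$ and $b_s$ are the total and the mean weight of the vertices that edge $s$ can choose. They are deterministic, and
\begin{equation}\label{basic}
S_{s+1}\ge S_s+1,\qquad b_1\ge\eps,\qquad b_s\ge\eps+\tfrac13\quad(s\ge2).
\end{equation}
Let $\xi_s\ge\eps$ be the weight of the chosen vertex just before it receives edge $s$. The log-likelihood is $l(\delta)=\sum_s\log(\xi_s/S_s)$, where $\xi_s$ and $S_s$ are regarded as functions of $\delta$. As observed in \cite{GV}, it depends only on $(m_t)$ and the final degree counts. The likelihood is a bounded rational function of $\delta$, so it extends continuously to $[-m_*,\infty]$. The MLE $\hat\delta_n$ is any maximizer on that interval.

Write $\E_s$ and $\Var_s$ for moments conditional on the first $s$ edges, and set
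\[
Y_s=\frac1{\xi_s}-\frac1{b_s},\qquad U_s=Y_1+\dots+Y_s,\qquad V_s=\E_{s-1}Y_s^2 .
\]
Then $Y_1=0$, $|Y_s|\le1/\eps$, $\E_{s-1}Y_s=0$ and $l'(\delta)=U_N$. Define
\[
I=I_n(\delta)=\E U_N^2=\sum_s\E V_s>0,\qquad \eta=\frac1{\eps\sqrt I}.
\]

Call an adapted sequence $(A_s)$ \emph{$a$-Lipschitz} if, given any history up to step $s-1$, any two outcomes of step $s$ produce values satisfying $|A_s-A_s'|\le a|Y_s-Y_s'|$. In that case
\begin{equation}\label{lip}
|A_s-\E_{s-1}A_s|\le a\bigl(|Y_s|+\sqrt{V_s}\bigr),\qquad \Var_{s-1}A_s\le a^2V_s .
\end{equation}
For functions on $\{\eps,\eps+1,\dots\}$ define $\nabla f(x)=f(x+1)-f(x)$ and
\[
Lf(x)=x\nabla f(x),\qquad P_s=1+L/S_s,\qquad Qf(x)=x(x+1)\nabla^2f(x).
\]
The weight of a single vertex is a Markov chain with transition operators $P_s$. The key observation is that $Q=L^2-L$, so that $Q$ commutes with every $P_s$. Note that $Q$ annihilates affine functions. Moreover
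\begin{equation}\label{Qpow}
Q(x^{-1})=\varphi(x):=\frac2{x+2},\qquad 0\le Q(x^{1-j})\le\binom j2\eps^{2-j}\varphi(x)\quad(j\ge2),
\end{equation}
as is seen by expanding $\nabla^2(x-z)^{-1}=2/\{(x-z)(x+1-z)(x+2-z)\}$ in powers of $z$.

\begin{lemma}\label{add}
Let $\gamma_1,\dots,\gamma_N$ be functions with $|Q(x\gamma_r)|\le a/(x+1)$ for $x\le S_r$. Then the sequence $\E_s\sum_{r>s}\gamma_r(\xi_r)$ is $(a/\eps)$-Lipschitz.
\end{lemma}

\begin{proof}
Put $G_N=0$ and $G_{s-1}=x\gamma_s/S_s+P_sG_s$. Split the sum according to the vertex receiving edge $r$. A vertex $v_j$ with $j<t_s$ and weight $x$ after edge $s$ has expected contribution $G_s(x)$. The expected contributions of later vertices do not depend on the history. Hence the $s$th term of our sequence equals $\nabla G_s(\xi_s)$ plus a function of the first $s-1$ edges.

We claim that
\begin{equation}\label{QG}
|QG_s(x)|\le a/x\qquad\text{for }x\le S_{s+1},
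\end{equation}
where $S_{N+1}=\infty$. We have $QG_{s-1}=Q(x\gamma_s)/S_s+P_sQG_s$. For $x\le S_s$, the value $P_sf(x)$ is a convex combination of $f(x)$ and $f(x+1)$, and $x+1\le S_{s+1}$. Since $P_s(1/x)=1/x-1/\{S_s(x+1)\}$, the claim follows by backward induction.

Thus $|\nabla^2G_s(x)|\le(a/\eps)\{1/x-1/(x+1)\}$ for $x\le S_s$. Summing between two possible values of $\xi_s$ proves the lemma.
\end{proof}

\begin{lemma}\label{RK}
The sequence $R_s=\E_s(U_N-U_s)^2$ is $(2/\eps)$-Lipschitz, and $K_s=\E_s(U_N-U_s)^3$ is $(36/\eps^2)$-Lipschitz.
\end{lemma}

\begin{proof}
For $R_s$ take $\gamma_r=(1/x-1/b_r)^2$. Then $Q(x\gamma_r)=\varphi$, so Lemma~\ref{add} applies with $a=2$. Denote the corresponding functions $G_s$ by $F_s$, and put $q_s=QF_s$. From $q_{s-1}=\varphi/S_s+P_sq_s$ we get $Lq_{s-1}+\varphi=P_s(Lq_s+\varphi)$, and hence $Lq_s+\varphi=P_{s+1}\cdots P_N\varphi$. As $\varphi$ is positive and decreasing, this and \eqref{QG} give
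\[
|Lq_s|\le\varphi\le2/\eps,\qquad |q_s|\le2/\eps\qquad\text{for }x\le S_{s+1}.
\]
Next, $K_{s-1}=\E_{s-1}(Y_s^3+3Y_sR_s+K_s)$ and $\E_{s-1}Y_sR_s=\E_{s-1}Y_s\nabla F_s(\xi_s)$. So $K_s$ has the form in Lemma~\ref{add}, with
\[
\gamma_r(x)=(1/x-1/b_r)^3+3(1/x-1/b_r)\nabla F_r(x).
\]
Direct calculation gives $Q\nabla F_r=(Lq_r-2q_r)/(x+2)$, and therefore
\[
Q(x\gamma_r)=Q(x^{-2})-\frac{3\varphi}{b_r}+\frac{3(Lq_r-2q_r)}{x+2}-\frac{3Lq_r}{b_r}.
\]
For $x\le S_r$ this is at most $(3+3+9+3)\varphi/\eps$ in absolute value. Apply Lemma~\ref{add} with $a=36/\eps$.
\end{proof}

\section{Consistency}\label{s3}

We first control the likelihood near the true parameter.

\begin{lemma}\label{local}
There is a random variable $\Gamma\ge0$ with $\E\Gamma^2\le C$ such that, for all $|h|\le\eps/2$,
\begin{equation}\label{der}
\max\bigl\{|l''(\delta+h)+I|,\ \eps\,|l'''(\delta+h)-\E l'''(\delta)|\bigr\}\le I\bigl(\eta\Gamma+C|h|/\eps\bigr).
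\end{equation}
Moreover $0\le\E l'''(\delta)\le6I/\eps$ and $|I_n'(\delta)|\le10I/\eps$.
\end{lemma}

\begin{proof}
Let $T_j=\sum_s(\xi_s^{-j}-b_s^{-j})$. Then $T_1=U_N$, $\E T_2=I$, $l'''(\delta)=2T_3$ and
\[
l''(\delta+h)=-\sum_{j\ge2}(j-1)(-h)^{j-2}T_j .
\]
Taylor expansion of $y^j$ at $y=1/b_s$ gives $0\le\E T_j\le\binom j2\eps^{2-j}I$. By \eqref{Qpow} and Lemma~\ref{add}, the martingale $\E_sT_j$ is Lipschitz with constant $j\eps^{1-j}+j(j-1)\eps^{1-j}=j^2\eps^{1-j}$. By \eqref{lip}, $T_j$ has standard deviation at most $j^2\eps^{2-j}\eta I$. Hence \eqref{der} holds with
\[
\Gamma=\frac1{\eta I}\sum_{j\ge2}j^22^{3-j}\eps^{j-2}|T_j-\E T_j| .
\]
Finally, differentiating $I_n(\delta)=\E_\delta T_2$ gives $I_n'(\delta)=-2\E T_3+\Cov(T_1,T_2)$, which is at most $6I/\eps+4I/\eps$ in absolute value.
\end{proof}

The last bound holds at every parameter value. Integrating it gives
\begin{equation}\label{Icont}
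\bigl|\log\bigl(I_n(\delta+h)/I\bigr)\bigr|\le20|h|/\eps\qquad(|h|\le\eps/2).
\end{equation}
Applying \eqref{der} at $\delta'$, with \eqref{Icont} and Markov's inequality, we can fix an absolute $c_0\in(0,1/8]$ such that the event
\[
\Omega=\bigl\{|l''(\delta+h)+I|\le I/2\ \text{ for all }|h|\le c_0\eps\bigr\}
\]
satisfies
\begin{equation}\label{Om}
\PP_{\delta'}(\Omega^c)\le C\eta^2\qquad\text{whenever }|\delta'-\delta|\le c_0\eps .
\end{equation}

It remains to exclude distant maximizers. For nonzero $h\in[-\eps,\infty]$ we have
\[
\Lambda(h):=l(\delta+h)-l(\delta)=\sum_{s\ge2}\log\bigl(1+a_s(h)Y_s\bigr),\qquad \frac1{a_s(h)}=\frac1h+\frac1{b_s}.
\]
Let $\underline a(h)$ and $\overline a(h)$ be the minimum and maximum of $|a_s(h)|$ over $s\ge2$. They are finite by \eqref{basic}, and on each side of zero they are continuous and increasing in $|h|$. For $-\eps<h<\infty$ put $H=\sum_{s\ge2}H_s$, where
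\begin{equation}\label{Hs}
H_s=\tfrac12\E_{s-1}\bigl(\sqrt{1+a_sY_s}-1\bigr)^2\ge\E_{s-1}\frac{a_s^2Y_s^2}{8+4|a_sY_s|}.
\end{equation}
Since $\E_{s-1}\sqrt{1+a_sY_s}=1-H_s\le e^{-H_s}$, we have
\begin{equation}\label{super}
\E e^{\Lambda(h)/2+H}\le1 .
\end{equation}

\begin{lemma}\label{block}
Let $h_1\in(-\eps,\infty)$ be nonzero. There is a random variable $\Xi$ with $\E e^\Xi\le2$ such that $\Lambda(h)\le\Lambda(h_1)+\Xi$ for all $h$ of the same sign as $h_1$ with $\overline a(h_1)\le\overline a(h)\le2\overline a(h_1)$.
\end{lemma}

\begin{proof}
The difference $1/|a_s(h_1)|-1/|a_s(h)|$ does not depend on $s$. Therefore
\[
\frac{a_s(h)}{a_s(h_1)}=\sum_{j\ge0}(zp_s)^j,\qquad p_s=\frac{|a_s(h_1)|}{\overline a(h_1)}\le1,\qquad z=1-\frac{\overline a(h_1)}{\overline a(h)}\in[0,\tfrac12].
\]
Since $1+\rho u\le(1+u)^\rho$ for $\rho\ge1$, it follows that $\Lambda(h)\le\sum_{j\ge0}z^j\Lambda_j$, where $\Lambda_j=\sum_sp_s^j\log(1+a_s(h_1)Y_s)$. Here $\Lambda_0=\Lambda(h_1)$, and $\E e^{\Lambda_j}\le1$ by the conditional Jensen inequality. Take $\Xi=\sum_{j\ge1}2^{-j}\Lambda_j^+$ and use convexity of the exponential.
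\end{proof}

The number of blocks needed to cover the parameter range cannot be bounded in terms of $\eta$. The next lemma makes their contributions summable.

\begin{lemma}\label{aff}
For nonzero $h\in(-\eps,\infty)$ we have $\E e^{\Lambda(h)/2}\le C\bigl(\underline a(h)/\overline a(h)\bigr)^c$.
\end{lemma}

\begin{proof}
Since $|a_s(h)|=|h|b_s/(b_s+h)$, both sides are unchanged when the parameters $\delta$ and $\delta+h$ are interchanged. So assume $h>0$. By H\"older's inequality, \eqref{super} and $\E e^{\Lambda}=1$, we have $\E e^{\Lambda/2}\le(\E e^{-H})^{1/3}$. Put
\[
w=m_1+\delta,\qquad \beta_-=\min_{s\ge2}b_s,\qquad \beta_0=h\wedge(w\vee1),\qquad \beta=h\wedge\max_{s\ge2}b_s .
\]
As $(h\wedge b_s)/2\le a_s\le h\wedge b_s$, we have $2\underline a/\overline a\ge1\wedge(\beta_-/\beta)$. One of the ratios $\beta_-/\beta_0$ and $\beta_0/\beta$ is at most $(\beta_-/\beta)^{1/2}$. It thus suffices to prove
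\begin{equation}\label{two}
e^{-H}\le C(\beta_-/\beta_0)^{1/80}\qquad\text{and}\qquad \E e^{-H}\le C(\beta_0/\beta)^{1/2}.
\end{equation}
If $b_s\le h$ and $x$ is the weight of any vertex that edge $s$ can choose, then keeping only that vertex in \eqref{Hs} gives
\begin{equation}\label{one}
H_s\ge\frac{1\wedge(x/b_s-1)^2}{80\,t_s}.
\end{equation}

For the first inequality in \eqref{two} we may assume $\beta_0\ge8\beta_-$. Then $\beta_0>1$ by \eqref{basic}, so $w\ge\beta_0$. Let the minimum $\beta_-$ be attained at edge $r$. Then $S_r=t_r\beta_-\ge2w$, so $t'=2S_r/\beta_0\ge4$. For every integer $t\in[t',t_r]$, the first edge $s$ of $v_t$ has $b_s\le S_r/t\le\beta_0/2$, while $v_0$ has weight at least $\beta_0$. By \eqref{one},
\[
80H\ge\sum_{t'\le t\le t_r}\frac1t\ge\log\frac{t_r}{2t'}=\log\frac{\beta_0}{4\beta_-}.
\]

For the second inequality we may assume $\beta\ge64\beta_0$, so that $\beta_0=w\vee1$. We first show that the set $\mathcal T=\{s:\beta/16\le b_s\le\beta\}$ satisfies
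\begin{equation}\label{time}
\sum_{s\in\mathcal T}1/t_s\ge\beta/8 .
\end{equation}
Let $J_t$ be the union of the intervals $[b_s,b_s+1/t]$ over the edges of $v_t$. It is an interval $[b,b+m_t/t]$ with $b>0$. Let $J_t'=[b,b+2m_t/t]$. The left endpoint of $J_{t+1}$ is $(tb+2m_t+\delta)/(t+1)\le b+2m_t/t$, so the intervals $J_t'$ cover $[w,\beta]$. Consider those that meet $[\beta/2,3\beta/4]$.

If one of them has length at least $\beta/4$, then the corresponding $J_t$ has length at least $\beta/8$, left endpoint at most $3\beta/4$ and right endpoint at least $\beta/4$. Otherwise they all lie in $[\beta/4,\beta]$ and have total length at least $\beta/4$. In both cases $\sum_t|J_t\cap[\beta/8,\beta]|\ge\beta/8$. This implies \eqref{time}, because $1/t\le\beta/16$.

Let $x_0,x_1$ be the weights of $v_0,v_1$ before edge $s$, and let $\Delta_s=1\wedge\max_i|x_i/b_s-1|$. By \eqref{one}, \eqref{time} and Jensen's inequality,
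\[
\E e^{-H}\le\max_{s\in\mathcal T}\E e^{-c\beta\Delta_s^2}.
\]
Fix $s\in\mathcal T$ and condition on $k=x_0+x_1-2w$. If $k<\beta/32$, then $x_0+x_1<b_s$ and $\Delta_s\ge1/2$. Otherwise we use $\Delta_s\ge1\wedge\bigl(|x_0-x_1|/(2\beta)\bigr)$.

The edges received by the pair $v_0,v_1$ are divided by a P\'olya urn, independently of the times at which they arrive. Hence $x_0-x_1=2X-k$, where $X$ is binomial$(k,p)$ given $p$, and $p$ is beta$(w,w)$. Given $p\notin[1/4,3/4]$, Chebyshev's inequality gives $|2X-k|\ge k/4$ except with probability $C/k$. On $[1/4,3/4]$ the density of $p$ is at most $C\sqrt{\beta_0}$, so
\[
\PP(X=j,\ 1/4\le p\le3/4)\le C\sqrt{\beta_0}/(k+1)\qquad\text{for every }j .
\]
Since $\sum_je^{-c(2j-k)^2/\beta}\le C\sqrt\beta$ and $k\ge\beta/32$, the second inequality in \eqref{two} follows.
\end{proof}

\begin{theorem}\label{cons}
With probability at least $1-C\eta^2$, the MLE is unique and satisfies $|\hat\delta_n-\delta|<c_0\eps$ and $|\hat\delta_n-\delta|\le2|U_N|/I$.
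\end{theorem}

\begin{proof}
We may assume $\eta\le1$. By Lemma~\ref{RK} and \eqref{lip}, $\Var\sum_sV_s=\sum_s\E\Var_{s-1}R_s\le4\eta^2I^2$. So the event $\mathcal G=\{\sum_sV_s\ge I/2\}$ has probability at least $1-16\eta^2$.

Let $|h|\ge c_0\eps$ and $-\eps<h<\infty$. Then $\underline a\ge c\eps$, so \eqref{Hs} gives $H_s\ge c\eps\underline aV_s$. Thus $H\ge c\eta^{-2}\underline a/\eps$ on $\mathcal G$. The geometric mean of the bounds from \eqref{super} and Lemma~\ref{aff} yields
\[
\E\bigl[e^{\Lambda(h)/2};\mathcal G\bigr]\le C(\underline a/\overline a)^c\exp(-c\eta^{-2}\underline a/\eps)\le C\eta^2\bigl(\eps/\overline a(h)\bigr)^c .
\]
On either side of zero, cover $\{|h|\ge c_0\eps\}$, including its endpoint, by blocks as in Lemma~\ref{block}. They start at points $h_k$ with $|h_0|=c_0\eps$ and $\overline a(h_k)=2^k\overline a(h_0)$. Because of the exponential factor, the preceding display also holds with $\eta^3$ in place of $\eta^2$. The probability that $\mathcal G$ occurs and $\Lambda\ge0$ somewhere on block $k$ is therefore at most
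\[
\E\bigl[e^{(\Lambda(h_k)+\Xi)/3};\mathcal G\bigr]\le2^{1/3}\,\E\bigl[e^{\Lambda(h_k)/2};\mathcal G\bigr]^{2/3}\le C\eta^22^{-ck}.
\]
Summing over $k$ shows that, with probability at least $1-C\eta^2$, every maximizer is at distance less than $c_0\eps$ from $\delta$. On $\Omega$ we have $l''\le-I/2$ there, which gives the other assertions.
\end{proof}

\section{Asymptotic Normality}\label{s4}

The following proposition makes no use of the graph. The notation $U_s,V_s,R_s,K_s$ and the Lipschitz property are defined as before.

\begin{proposition}\label{BE}
Let $Y_1,\dots,Y_N$ be martingale differences on a finite probability space with trivial initial $\sigma$-field, and let $I=\E U_N^2>0$. Suppose that $|Y_s|\le B$, that $(R_s)$ is $B$-Lipschitz and that $(K_s)$ is $B^2$-Lipschitz. Then
\[
d:=\sup_x\bigl|\PP(U_N\le x\sqrt I)-\Phi(x)\bigr|\le CB/\sqrt I .
\]
\end{proposition}

\begin{proof}
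By scaling take $B=1$. Put $\rho_s=R_s-R_{s-1}$, $\kappa_s=K_s-K_{s-1}$ and $\zeta_s=|Y_s|+\sqrt{V_s}\le2$. Then
\begin{equation}\label{cancel}
\E_{s-1}Y_s=\E_{s-1}(Y_s^2+\rho_s)=\E_{s-1}(Y_s^3+3Y_s\rho_s+\kappa_s)=0 .
\end{equation}
By \eqref{lip}, $|\E_{s-1}Y_s\rho_s|\le V_s$, and so $|\E_{s-1}\kappa_s|\le4V_s$. Consequently
\[
|\rho_s|\le2\zeta_s,\qquad|\kappa_s|\le5\zeta_s,\qquad|K_s|\le4R_s,\qquad\E_{s-1}\zeta_s^2\le4V_s .
\]

Fix $z\in\mathbb R$ and $\sigma\ge3$. Let $g(x,r)=\Phi((z-x)/\sqrt r)$ and $g_j=\partial_x^jg$, so that $\partial_rg=g_2/2$. Define
\[
r_s=\sigma^2+R_s,\qquad \Psi_s=g(U_s,r_s)+\tfrac16K_s\,g_3(U_s,r_s),\qquad \omega_s=e^{-|U_s-z|/\sqrt{r_s}} .
\]
On the segment from $(U_{s-1},r_{s-1})$ to $(U_s,r_s)$ we have $|g_j|\le C_jr_{s-1}^{-j/2}\omega_{s-1}$ for $j\ge1$. Taylor's formula, with all $g_j$ evaluated at $(U_{s-1},r_{s-1})$, gives
\begin{align*}
\Psi_s-\Psi_{s-1}={}&Y_sg_1+\tfrac12(Y_s^2+\rho_s)g_2+\tfrac16(Y_s^3+3Y_s\rho_s+\kappa_s)g_3\\
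&+\tfrac16K_{s-1}\bigl\{Y_sg_4+\tfrac12(Y_s^2+\rho_s)g_5\bigr\}+O\bigl(\zeta_s^2r_{s-1}^{-2}\omega_{s-1}\bigr).
\end{align*}
Indeed, each omitted term contains at least two factors from $Y_s,\rho_s,\kappa_s$, multiplied by $g_j$ with $j\ge4$ or by $K_{s-1}g_j$ with $j\ge6$. By \eqref{cancel},
\begin{equation}\label{lind}
|\E\Psi_N-\Psi_0|\le C\,\E\sum_sV_s\,r_{s-1}^{-2}\,\omega_{s-1}.
\end{equation}

Let $r=4^j\sigma^2$ with $j\ge0$, and let $k\ge1$. Let $T$ be the first $s$ with $r_s\le4r$ and $|U_s-z|\le2k\sqrt r$. Given the history at $T<\infty$, we have $|U_N-U_T|\le4\sqrt r$ with probability at least $3/4$, by Chebyshev's inequality. Hence
\[
\E\sum_{s>T}V_s\le4r\,\PP(T<\infty)\le Cr\,\PP\bigl(|U_N-z|\le(2k+4)\sqrt r\bigr)\le Cr\bigl(k\sqrt{r/I}+d\bigr).
\]
Group the terms of \eqref{lind} according to $r\le r_{s-1}<4r$ and $2(k-1)\sqrt r\le|U_{s-1}-z|<2k\sqrt r$. In such a group $s>T$ and $\omega_{s-1}\le e^{1-k}$. Summing over the groups gives
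\[
|\E\Psi_N-\Psi_0|\le C\sum_{r,k}e^{-k}r^{-1}\bigl(k\sqrt{r/I}+d\bigr)\le C/\sqrt I+Cd/\sigma^2 .
\]

Now $\E\Psi_N=\PP(U_N+\sigma Z\le z)$ and $\Psi_0=\Phi(z/\sqrt{I+\sigma^2})+O(I^{-1/2})$. So the Kolmogorov distance $d_\sigma$ between $U_N+\sigma Z$ and $N(0,I+\sigma^2)$ is at most $C/\sqrt I+Cd/\sigma^2$.

Suppose the distribution functions of $U_N$ and $N(0,I)$ differ by $d'$ at some point. By monotonicity they differ in the same direction by at least $d'-4\sigma/\sqrt I$ on an interval of length $4\sigma$. As $\PP(|Z|\le2)>0.95$, this gives $d\le2d_\sigma+8\sigma/\sqrt I$. Take $\sigma$ to be a large absolute constant.
\end{proof}

We can now prove the main result. Write $W=\sqrt{I_n(\delta)}\,(\hat\delta_n-\delta)$ and
\[
d_n(\delta)=\sup_x|\PP_\delta(W\le x)-\Phi(x)| .
\]
Let $\widehat W=\sqrt{I_n(\hat\delta_n)}\,(\hat\delta_n-\delta)$, defined as $0$ if $\hat\delta_n$ is an endpoint.

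\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $m_1,\dots,m_n\ge m_*$ and all $\delta>-m_*$,
\[
\Phi\Bigl(-(m_*+\delta)\sqrt{I_n(\delta)}\Bigr)\le d_n(\delta)\le\frac{C}{(m_*+\delta)\sqrt{I_n(\delta)}} .
\]
The upper bound also holds with $\widehat W$ in place of $W$.
\end{theorem}

\begin{proof}
The lower bound holds because $W\ge-1/\eta$. For the upper bound we may assume $\eta\le1$. We use a change of measure, as in Cram\'er's method.

Let $0\le x\le c_0/\eta$, $\delta'=\delta+x/\sqrt I$ and $X=l'(\delta')/\sqrt I$. If $\Omega$ and the event of Theorem~\ref{cons} occur, then $W>x$ if and only if $X>0$. By Taylor's formula, $l(\delta)-l(\delta')=-xX-x^2J/2$, where $J$ is a weighted average of $-l''/I$ over $[\delta,\delta']$. Hence
\[
\PP_\delta(W>x)=\E_{\delta'}\bigl[e^{-xX-x^2J/2};\,X>0,\ \Omega\bigr]+O(\eta^2).
\]
On $\Omega$ we have $J\ge1/2$, so $|e^{-x^2J/2}-e^{-x^2/2}|\le x^2e^{-x^2/4}|J-1|$. By \eqref{der} at $\delta'$ and \eqref{Icont}, $\E_{\delta'}|J-1|\le C\eta(1+x)$. Using also \eqref{Om}, we obtain
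\[
\PP_\delta(W>x)=e^{-x^2/2}\,\E_{\delta'}\bigl[e^{-xX};X>0\bigr]+O(\eta).
\]
By Lemma~\ref{RK}, Proposition~\ref{BE} applies to the score at $\delta'$, with $B=6/(m_*+\delta')$. With \eqref{Icont}, it shows that under $\PP_{\delta'}$ the variable $X$ is within Kolmogorov distance $C\eta(1+x)$ of $Z$. The function $y\mapsto e^{-xy}1_{\{y>0\}}$ has total variation at most $2$. Therefore
\[
\PP_\delta(W>x)=e^{-x^2/2}\,\E\bigl[e^{-xZ};Z>0\bigr]+O(\eta)=1-\Phi(x)+O(\eta).
\]
For $x>c_0/\eta$ both tails are $O(\eta)$ by monotonicity. The same argument with $X<0$ treats $\PP_\delta(W<x)$ for $x\le0$.

For a small absolute $c$, the event $|W|\le c/\eta$ has probability $1-O(\eta)$, and on it \eqref{Icont} gives $|\widehat W-W|\le C\eta W^2\le|W|/4$. If $x$ then lies between $W$ and $\widehat W$, we have $|W-x|\le\min(C\eta x^2,|x|/3)$. This defines an interval of standard normal probability $O(\eta)$, uniformly in $x$. The bound for $W$ now implies the bound for $\widehat W$.
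\end{proof}

The function $I_n$ can be computed from $(m_t)$ by the recursion in Lemma~\ref{add}. Thus the interval $\hat\delta_n\pm z_{\alpha/2}I_n(\hat\delta_n)^{-1/2}$, with $z_{\alpha/2}$ the upper normal quantile, has coverage $1-\alpha+O(\eta)$. By \eqref{der}, the interval of \cite{GV} based on the observed information is also asymptotically valid whenever $\eta\to0$.

The next result will show that the order of the upper bound cannot be improved.

\begin{proposition}\label{lower}
Let $\lambda=\E l'''(\delta)/I^{3/2}$. If $\eta\le c$, then
\[
D:=\max_{u\in\{-1,0,1\}}d_n\bigl(\delta+u/\sqrt I\bigr)\ge c\lambda-C\eta^2 .
\]
\end{proposition}

\begin{proof}
Fix a smooth compactly supported $f$ with $\E f(Z)=1$ and $\E Z^jf(Z)=0$ for $j=1,2,3$. For $u=\pm1$ put $f_u(y)=f(y)(y+u/2)e^{1/2-uy}$. Keeping $W=\sqrt I(\hat\delta_n-\delta)$, we compute $\Sigma=\sum_{u=\pm1}\E_{\delta+u/\sqrt I}f_u(W)$ in two ways.

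Write $I_n(\delta+u/\sqrt I)=(1+\iota_u)I$, where $\iota_u=O(\eta)$. Under $\delta+u/\sqrt I$ the variable $W$ is within distance $D$ of $N(u,1/(1+\iota_u))$. Expanding this density gives
\[
\Sigma=\sum_{u=\pm1}\E\Bigl[f(Z)\bigl(Z+\tfrac u2\bigr)\bigl(1+\tfrac{\iota_u}2(2uZ-Z^2)\bigr)\Bigr]+O(D+\eta^2)=O(D+\eta^2).
\]

On the other hand, by \eqref{Om} we may restrict to $\Omega$ at cost $O(\eta^2)$. When $f(W)\ne0$ we have $l'(\hat\delta_n)=0$. Expansion at $\hat\delta_n$ and \eqref{der} give
\[
\Lambda(u/\sqrt I)-(uW-\tfrac12)=\Delta(uW-\tfrac12)+\tfrac\lambda6(u-3W+3uW^2)+O\bigl(\eta^2(1+\Gamma)\bigr).
\]
Here $\Delta=-l''(\hat\delta_n)/I-1=O(\eta(1+\Gamma))$ and $\lambda=O(\eta)$. The left side is bounded on $\Omega$, so we may change measure to $\PP_\delta$ and use $e^y=1+y+O(y^2)$. The terms in $\Delta$ cancel in the sum over $u$, because $(W+u/2)(uW-1/2)=u(W^2-1/4)$. What remains is
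\[
\Sigma=\E_\delta\bigl[f(W)\bigl(2W+\tfrac\lambda6(1-3W^2)\bigr)\bigr]+O(\eta^2)=\lambda/6+O(D+\eta^2).\qedhere
\]
\end{proof}

\section{Local Asymptotic Normality and Efficiency}\label{s5}

Consider any sequence of models and parameters along which $\eta\to0$. For fixed $u$, Lemma~\ref{local} and Proposition~\ref{BE} give
\[
\Lambda(u/\sqrt I)=uU_N/\sqrt I-u^2/2+O_P(\eta),\qquad U_N/\sqrt I\rightsquigarrow N(0,1).
\]
So the experiments are locally asymptotically normal. By Theorem~\ref{main} and \eqref{Icont}, $W-u\rightsquigarrow N(0,1)$ under $\delta+u/\sqrt I$. The MLE is therefore regular and attains the bound of the convolution theorem \cite[Chapters 7--9]{vdV}.

\section{The Case of Deterministic Initial Degrees}\label{s6}

From here on, constants may depend on $\delta$ and $m_*$. Let $\psi_1(x)=\sum_{k\ge0}(x+k)^{-2}$ be the trigamma function. For a fixed infinite sequence $(m_t)$ put
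\[
u_t=\frac1{m_t}\Bigl(1-\frac{(t+1)m_t}{2M_t}\Bigr)^2+\frac1{m_t^2}.
\]

\begin{lemma}\label{series}
The nondecreasing sequence $I_n(\delta)$ tends to infinity if and only if $\sum_tu_t=\infty$.
\end{lemma}

\begin{proof}
Let $w_j=m_j+\delta$, $A_j=2M_j+(j+1)\delta$ and $B_j=A_j-w_j$. Let $X_j$ be the weight of $v_j$ at time $n$. Then
\[
\sum_s\xi_s^{-2}=\sum_{j=0}^{n-1}\bigl(\psi_1(w_j)-\psi_1(X_j)\bigr),\qquad
\sum_sb_s^{-2}=\sum_{t=2}^nt^2\bigl(\psi_1(A_{t-1})-\psi_1(B_t)\bigr).
\]
Put $\phi_j(x,z)=\psi_1(x)+j^2\psi_1(z)-(j+1)^2\psi_1(x+z)$. Telescoping gives
\begin{equation}\label{tele}
I_n=\sum_{j=1}^{n-1}\bigl\{\phi_j(w_j,B_j)-\E\phi_j(X_j,X_0+\dots+X_{j-1})\bigr\}.
\end{equation}
We have $\phi_j\ge0$, since $\phi_j(x,z)$ is the variance of $\log p+j\log(1-p)$ for $p$ beta$(x,z)$. An edge that lands in $\{v_0,\dots,v_j\}$ lowers $\phi_j$ on average by
\[
\frac1{x+z}\Bigl(\frac1x+\frac{j^2}z-\frac{(j+1)^2}{x+z}\Bigr)\ge0 .
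\]
So the $j$th term of \eqref{tele} lies in $[0,\phi_j(w_j,B_j)]$. As $S_s=O(s)$, every weight tends to infinity almost surely, so this term tends to $\phi_j(w_j,B_j)$. Thus $\lim I_n=\sum_j\phi_j(w_j,B_j)$.

The function $\chi(x)=\psi_1(x)-1/x$ is decreasing and lies between $1/(2x^2)$ and $1/x^2$. We have
\[
\phi_j(w_j,B_j)=\frac{(B_j-jw_j)^2}{w_jB_jA_j}+\chi(w_j)+\bigl\{j^2\chi(B_j)-(j+1)^2\chi(A_j)\bigr\}.
\]
Here $B_j-jw_j=2M_j-(j+1)m_j$, $w_j\asymp m_j$ and $A_j\asymp B_j\asymp M_j$. So the first two terms together are of exact order $u_j$. The term in braces lies between $-Cj/M_j^2$ and $Cj^2/M_j^2$, and $j^2/M_j^2\le8u_j$. Hence $\phi_j(w_j,B_j)\asymp u_j$ for large $j$.
\end{proof}

\begin{theorem}\label{det}
If $\sum_tu_t=\infty$, then for every $\delta>-m_*$ the MLE is consistent and efficient, and $W\rightsquigarrow N(0,1)$. If $\sum_tu_t<\infty$, then the laws of the infinite history for different $\delta$ are mutually absolutely continuous, and no estimator is consistent at two distinct parameter values.
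\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{series}, Theorem~\ref{main} and Section~\ref{s5}. In the second case $\sum_s\E Y_s^2<\infty$. For fixed $h\in(-\eps,\infty)$ the sequence $a_s(h)$ is bounded, so $\sum_sa_sY_s$ and $\sum_sa_s^2Y_s^2$ converge almost surely. The likelihood ratio $\prod_s(1+a_sY_s)$ thus has a positive limit $\PP_\delta$-almost surely, which means that $\PP_\delta\ll\PP_{\delta+h}$. Now interchange the two parameters. Equivalent measures have the same limits in probability.
\end{proof}

For example, if $m_t=\lceil t^\alpha\rceil$ with $\alpha\ge0$, then $\delta$ can be estimated consistently exactly when $\alpha<1$.

\section{The Case of Random Initial Degrees}\label{s7}

Let the $m_t$ be i.i.d.\ with an arbitrary distribution $(r_k)$ on the positive integers. Let $m_*$ be the minimum of its support, and let $n\ge3$. The quantities $I_n$, $d_n$, $\eta$ and $\lambda$ are computed given $m=(m_1,\dots,m_n)$, so they are now random.

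\begin{lemma}\label{hits}
Let $\mathcal N_n$ be the expected number, given $m$, of edges $s\ge2$ with $\xi_s=\eps$. Then
\[
c\,\mathcal N_n\le I_n\le Cn,\qquad \E[l'''(\delta)\mid m]\ge c\,\mathcal N_n,\qquad \E(1+\mathcal N_n)^{-1/2}\le C/\sqrt{nr_{m_*}} .
\]
\end{lemma}

\begin{proof}
We have $I_n\le\E[\sum_s\xi_s^{-2}\mid m]\le n\psi_1(\eps)$. By \eqref{basic}, $Y_s\ge c$ if $s\ge2$ and $\xi_s=\eps$. This gives both lower bounds, because $\E[l'''(\delta)\mid m]=2\sum_s\E[Y_s^2(1/\xi_s+2/b_s)\mid m]$.

Since $S_s\le(2+|\delta|)M_n$, the vertex $v_j$ receives an edge from a later vertex with conditional probability at least
\[
1-\exp\Bigl(-\eps\sum_{s:t_s>j}1/S_s\Bigr)\ge c\,\frac{M_n-M_j}{M_n}.
\]
Choose an index $J$ with $\PP(J=t\mid m)=m_t/M_n$, and let $X=\#\{1\le j<J:m_j=m_*\}$. Summing the last display over $j\ge2$ with $m_j=m_*$ gives $1+\mathcal N_n\ge c\,\E[1+X\mid m]$.

Let $K$ be the number of $j\in\{1,\dots,n\}\setminus\{J\}$ with $m_j=m_*$. By exchangeability, $X$ is uniform on $\{0,\dots,K\}$ given $K$. Jensen's inequality yields
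\[
\E(1+\mathcal N_n)^{-1/2}\le C\,\E(1+X)^{-1/2}\le C\,\E(1+K)^{-1/2}.
\]
Finally $2(1+K)\ge1+K'$ for a binomial$(n,r_{m_*})$ variable $K'$, and $\E(1+K')^{-1}\le1/(nr_{m_*})$.
\end{proof}

\begin{theorem}\label{iid}
For every initial degree distribution and every $\delta>-m_*$, the sequence $\sqrt n(\hat\delta_n-\delta)$ is bounded in probability, and
\[
\sup_x|\PP_\delta(W\le x)-\Phi(x)|\le\E\,d_n(\delta)\le\frac{C(\delta,m_*)}{\sqrt{nr_{m_*}}} .
\]
The same upper bound holds for $\widehat W$. Conversely, for each $\kappa>0$ there is $c_\kappa>0$, depending also on $\delta$ and $(r_k)$, such that for all large $n$
\[
\PP\Bigl(\max_{u\in\{-1,0,1\}}d_n\bigl(\delta+u/\sqrt{I_n}\bigr)\ge c_\kappa/\sqrt n\Bigr)\ge1-\kappa .
\]
\end{theorem}

\begin{proof}
Theorem~\ref{main} and Lemma~\ref{hits} give $d_n\le1\wedge C\mathcal N_n^{-1/2}\le C(1+\mathcal N_n)^{-1/2}$, and likewise for $\widehat W$. Take expectations. By Markov's inequality $n/\mathcal N_n=O_P(1)$. Hence $n/I_n=O_P(1)$, $\eta^2=O_P(1/n)$ and $1/\lambda=O_P(\sqrt n)$. The first of these gives $\sqrt n$-consistency. The other two give the lower bound, by Proposition~\ref{lower}.
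\end{proof}

Thus $n^{-1/2}$ is the exact order of the conditional approximation error, locally uniformly in the parameter, for every distribution. For constant initial degrees no conditioning is involved.

It remains to find the limit of $I_n/n$. Let $\mu=\E m_1\le\infty$ and $\theta=2+\delta/\mu$, with $1/\infty=0$. Let $(\mathcal Y_\tau)$ be a pure birth process with rate $k+\delta$ in state $k$ and initial law $(r_k)$. Define
\[
g(\tau)=\sum_{k\ge m_*}\frac{\PP(\mathcal Y_0\le k<\mathcal Y_\tau)}{(k+\delta)^2},\qquad
\tau_j=\tau_j(m)=\sum_{t=j+1}^n\log\Bigl(1+\frac{m_t}{2M_{t-1}}\Bigr).
\]
The function $g$ is bounded, continuous and strictly increasing.

\begin{lemma}\label{approx}
Almost surely, $\displaystyle\frac{I_n}n=\frac1n\sum_{j=1}^ng(2\tau_j/\theta)-\frac1{\mu\theta^2}+o(1)$.
\end{lemma}

\begin{proof}
Recall that $I_n=\E[\sum_s\xi_s^{-2}\mid m]-\sum_sb_s^{-2}$. If $\mu<\infty$, then $b_s\to\mu\theta$ and $N/n\to\mu$. If $\mu=\infty$, the edges with $T<t_s\le2T$ contribute at most $4T^2\psi_1(2M_T+(T+1)\delta)=o(T)$ to $\sum_sb_s^{-2}$. In both cases $n^{-1}\sum_sb_s^{-2}\to1/(\mu\theta^2)$.

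Next,
\[
\E\Bigl[\sum_s\xi_s^{-2}\Bigm|m\Bigr]=\sum_{k\ge m_*}\frac1{(k+\delta)^2}\sum_{i=m_*}^k\ \sum_{j=0}^n1_{\{m_j=i\}}\PP(\deg v_j>k\mid m),
\]
with degrees taken at time $n$. By dominated convergence it suffices to treat fixed $i\le k$. Let $f(\tau)=\PP(\mathcal Y_\tau>k\mid\mathcal Y_0=i)$, and let $\mathsf L$ be the generator of $\mathcal Y$ stopped at $k+1$. The stopped degree chain has transition matrices $1+\mathsf L/S_s=e^{\mathsf L/S_s}+O_k(S_s^{-2})$, which are stochastic for large $s$. So if $m_j=i$, then
\[
\PP(\deg v_j>k\mid m)=f\Bigl(\sum_{s:t_s>j}1/S_s\Bigr)+o(1)
\]
as $j\to\infty$, uniformly in $n$.

As $t\to\infty$,
\[
\sum_{s:t_s=t}\frac1{S_s}\sim\log\Bigl(1+\frac{m_t}{2M_{t-1}+t\delta}\Bigr)\sim\frac2\theta\log\Bigl(1+\frac{m_t}{2M_{t-1}}\Bigr).
\]
The last step uses $m_t/M_{t-1}\to0$ if $\mu<\infty$, and $t/M_{t-1}\to0$ if $\mu=\infty$. Since $f$ is continuous on $[0,\infty]$, we may replace its argument by $2\tau_j/\theta$. Finally, $f(2\tau_j/\theta)$ is monotone in $j$. Summation by parts and the strong law allow us to replace $1_{\{m_j=i\}}$ by $r_i$ at cost $o(n)$.
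\end{proof}

Let $(p_k)$ be the law of $\mathcal Y$ at an independent exponential time of rate $\theta$. The forward equation gives $\sum_{j>k}(p_j-r_j)=(k+\delta)p_k/\theta$. For $\mu<\infty$ this is the recursion in \cite[Lemma 2]{GV}. Therefore
\[
\nu_0:=\int_0^1g\bigl(\theta^{-1}\log(1/u)\bigr)\,du-\frac1{\mu\theta^2}=\sum_{k\ge m_*}\frac{p_k}{\theta(k+\delta)}-\frac1{\mu\theta^2}
\]
agrees with the constant of \cite{GV}, and extends it to $\mu=\infty$.

We use O'Brien's theorem \cite{OB}: for positive i.i.d.\ variables, $\max_{t\le n}m_t/M_n\to0$ in probability if and only if $x\mapsto\E[m_1;m_1\le x]$ is slowly varying at infinity.

\begin{theorem}\label{limit}
Let $\delta>-m_*$.
\begin{enumerate}
\item[(i)] The sequence $\sqrt n(\hat\delta_n-\delta)$ converges to a normal law if and only if $\E[m_1;m_1\le x]$ is slowly varying. The limit is then $N(0,1/\nu_0)$. This covers every distribution with finite mean.
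\item[(ii)] Suppose that $\PP(m_1>x)$ is regularly varying with index $-\alpha\in(-1,0)$. Then $\sqrt n(\hat\delta_n-\delta)\rightsquigarrow Z/\sqrt\nu$, where, for an $\alpha$-stable subordinator $\sigma$ independent of $Z$,
\[
\nu=\int_0^1g\Bigl(\sum_{u<v\le1}\log\frac{\sigma_v+\sigma_{v-}}{2\sigma_{v-}}\Bigr)\,du .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{iid}, the Kolmogorov distance between $\sqrt n(\hat\delta_n-\delta)$ and $Z\sqrt{n/I_n}$ tends to zero. Every weak limit of $I_n/n$ is positive, since $n/I_n=O_P(1)$. We shall use the identity
\begin{equation}\label{cosh}
\tau_j=\tfrac12\log\frac{M_n}{M_j}+\sum_{t=j+1}^n\log\cosh\Bigl(\tfrac12\log\frac{M_t}{M_{t-1}}\Bigr).
\end{equation}
The terms with $\log(M_t/M_{t-1})\le\kappa$ contribute at most $\kappa\log(M_n/M_j)$ to this sum.

In case (ii), a suitable multiple of $M_{\lfloor n\cdot\rfloor}$ converges weakly to $\sigma$ in Skorokhod space. Realize this convergence almost surely. The large jumps converge, so \eqref{cosh} shows that $\tau_{\lceil nu\rceil}$ converges for almost every $u$. The limit is the argument of $g$ in the statement, because $\log\sigma$ increases only by jumps. Lemma~\ref{approx} gives $I_n/n\rightsquigarrow\nu$.

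Suppose that the truncated mean is slowly varying. By exchangeability, $M_j/M_n$ has mean $j/n$ and variance at most $\E\max_tm_t/M_n$, which tends to zero. By \eqref{cosh}, $\tau_{\lceil nu\rceil}\to\frac12\log(1/u)$ in probability for each $u\in(0,1)$. Lemma~\ref{approx} gives $I_n/n\to\nu_0$ in probability.

Conversely, suppose that there is a normal limit. We may assume $\mu=\infty$. The characteristic function of $Z\sqrt{n/I_n}$ at $y$ is $\E\exp(-y^2n/(2I_n))$. By the continuity theorem for Laplace transforms, $n/I_n$ tends to a constant in probability, and this constant is positive since $I_n\le Cn$. So $G(m)=n^{-1}\sum_jg(\tau_j(m))$ tends to a constant in $L^1$.

Remove a largest entry $m^*$ from $m$, breaking ties uniformly. Let $m'$ be the remaining sequence, and let $m^{[i]}$ result from inserting $m^*$ at position $i$. The original position of $m^*$ is uniform and independent of $(m^*,m')$. Hence there are deterministic $i=o(n)$ and $i'=n-o(n)$ such that
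\begin{equation}\label{swap}
G(m^{[i']})-G(m^{[i]})\to0\quad\text{in probability}.
\end{equation}
By exchangeability of $m'$, also $\rho=\sum_{t\ge i'}m_t'/M_n\to0$ in probability. On the event $m^*\ge\kappa M_n$, termwise comparison gives, for $i\le j<i'$,
\[
\tau_{j+1}(m^{[i]})\le\frac1{2\kappa},\qquad
\tau_j(m^{[i']})\ge\tau_{j+1}(m^{[i]})+\log\Bigl(1+\frac\kappa2\Bigr)-\frac\rho{2\kappa}.
\]
Since $g$ is bounded, continuous and strictly increasing, on this event the left side of \eqref{swap} is at least a positive constant minus $o_P(1)$. Thus $\PP(m^*\ge\kappa M_n)\to0$ for every $\kappa>0$, and O'Brien's theorem completes the proof.
\end{proof}

A maximizer over a compact interval with $\delta$ in its interior equals $\hat\delta_n$ with probability tending to one. So Theorem~\ref{limit} applies also to the estimator of \cite{GV}.

\end{document}
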